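# A Short Proof for the Long-Run Average Behaviour of Two-Counter Probabilistic VASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brázdil, Kiefer, Kučera and Novotný proved that the pattern frequency vector of a stable two-counter probabilistic VASS almost surely exists and takes one of finitely many values, and that these values and their probabilities can be effectively approximated. We give a short proof of this theorem, for both absolute and relative error. We allow the counters to take the value $\infty$, which makes the configuration space compact. One compactness lemma then replaces the quantitative tail analysis of the original proof and supplies finite certificates for which an algorithm can search. The same tools shorten the proof of the polynomial-time result for one counter.

## I. Introduction

Stochastic Petri nets are a standard model in performance analysis, where the quantities of interest are usually long-run averages. In discrete time they correspond to *probabilistic vector addition systems with states* (pVASS). These are finite automata with non-negative counters, in which an enabled rule is chosen with probability proportional to its weight.

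The *pattern* of a configuration records its control state and which counters are zero. The *pattern frequency vector* of a run lists the limiting proportion of time spent in each pattern. One wants to know whether this vector exists, which values it takes, and with what probabilities. Brázdil, Kiefer, Kučera and Novotný [1] gave two answers.

**1.** For *stable two-counter* pVASS, the vector almost surely exists and takes one of finitely many values. The values and their probabilities can be effectively approximated [1, Theorem 2].

**2.** For *one-counter* pVASS, no stability condition is needed and the approximation takes polynomial time [1, Theorem 1].

Our main subject is the first result. Its proof in [1] uses the one-counter theorem, a martingale with an unbounded correction term, three tail-bound theorems, the theory of eager attractors, and a case analysis over pairs of regions of four types. Our proof needs none of these. It has three steps.

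**(a)** We add $\infty$ as a counter value. The system and its projections become a single Markov chain on a compact space. If a reward has positive mean under all invariant distributions, its expected total over some fixed number of steps is uniformly positive.

**(b)** We show that almost every run ends in one of finitely many recurrent components of this chain, once the counters that eventually stay positive are replaced by $\infty$.

**(c)** The inequalities from (a) can be checked by a finite computation. Searching for them gives the frequencies and lower bounds on the probabilities. Lower bounds suffice, because the probabilities sum to one.

Beyond textbook probability, the only external ingredient is the effective semilinearity of reachability in two-counter VASS [11], which is also used in [1]. Like [1], we obtain no complexity bound for two counters. Section V treats the second result and is not needed for the first.

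**Related work.** The analysis of a random walk in an orthant through the chains obtained by removing boundaries is due to Malyshev and Menshikov (see [6]). Ozawa [13, 14] extended it to walks with control states, obtaining criteria for positive recurrence and transience under irreducibility assumptions. The linear Lyapunov function in Lemma 6 comes from this line of work. Here the chains may be reducible, and we must also determine the frequencies of transient runs.

Lemma 2 is a Krylov–Bogolyubov argument, familiar from semi-uniform ergodic theorems [17] and stochastic persistence [3, 15]. Infinite counter values go back to Karp and Miller [10]. The submartingale in Lemma 4 is that of [4]. Gamarnik [9] observed that a Lyapunov function makes stationary probabilities approximable, and path enumeration is a standard way to approximate reachability probabilities [2]. Our contribution is the combination of these ideas into a proof of the theorem.

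## II. Preliminaries

A *pVASS* of dimension $d$ is a triple $\mathcal A=(Q,\gamma,W)$ with a finite set $Q$ of control states, rules $\gamma\subseteq Q\times\{-1,0,1\}^d\times Q$, and weights $W:\gamma\to\mathbb N^+$. As in [1], there is at most one rule from $p$ to $q$ for all $p,q\in Q$. A state without rules receives a loop with zero effect.

The Markov chain $\mathcal M_{\mathcal A}$ has vertex set $Q\times\mathbb N^d$. A rule from the current state is *enabled* if it decrements no counter whose value is zero. Enabled rules are taken with probabilities proportional to their weights. A configuration with no enabled rule loops, with zero effect.

The *pattern* of a configuration is obtained by replacing each positive counter value by $*$. For a run $w=w(0),w(1),\dots$, the vector $F_{\mathcal A}(w)$ assigns to each pattern its limiting frequency in $w$, if all these limits exist. A rational $x$ approximates $y$ up to absolute error $\varepsilon$ if $|x-y|\le\varepsilon$, and up to relative error $\varepsilon$ if $|x-y|\le\varepsilon|y|$.

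We abbreviate "bottom strongly connected component" to BSCC. Let $\mathscr C_{\mathcal A}$ be the chain on $Q$ in which all rules are enabled. A BSCC $S$ of $\mathscr C_{\mathcal A}$ has an invariant distribution $\mu_S$. Its *trend* $t_S\in\mathbb Q^d$ is the expected effect of one step under $\mu_S$.

We write $\mathcal P_c$ and $\mathbb E_c$ for probability and expectation over the runs from $c$. Besides optional stopping and the maximal inequality for non-negative supermartingales, we use the following standard facts about countable Markov chains and random walks [7, 12, 18].

- **(F1)** Every invariant distribution is a convex combination of the invariant distributions $\pi_D$ of positive recurrent BSCCs $D$. Within such a $D$, hitting times have finite mean and the ergodic theorem holds.
- **(F2)** Almost every run that visits some vertex infinitely often enters a recurrent BSCC. Almost every run in a recurrent BSCC visits all its vertices infinitely often.
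- **(F3)** If an event $G$ is prefix-independent and $\mathcal P_c(G)\le1-\delta<1$ for all $c\in Z$, then almost every run of $G$ visits $Z$ only finitely often. This follows from Lévy's zero-one law.
- **(F4)** For a finite BSCC $D$ and $u:D\to\mathbb R$, the linear system $u(e)+\mathbb E_e[h(w(1))]-h(e)=\pi_D(u)$, $e\in D$, has a solution $h$.
- **(F5)** Consider a random walk whose i.i.d. steps are integrable, have mean at most zero, and are not almost surely zero. It is almost surely unbounded below.

Finally, the reachability relation of a VASS of dimension at most two is definable by a computable Presburger formula (Leroux and Sutre [11]).

## III. Results for extended configurations

In this section $\mathcal A$ is an arbitrary two-counter pVASS. We extend its chain to
$$X=Q\times(\mathbb N\cup\{\infty\})^2,$$
treating $\infty$ as positive and putting $\infty\pm1=\infty$. The counters of $c\in X$ are $c_1$ and $c_2$. For $I\subseteq\{1,2\}$, the *face $I$* consists of the configurations whose infinite counters are exactly those in $I$. Runs never change face. Configurations, runs and BSCCs of the face $\emptyset$ are called *ordinary*.

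The face $\{3-i\}$ is the chain of the one-counter pVASS $\mathcal A_i$ that retains only counter $i$. The face $\{1,2\}$ is $\mathscr C_{\mathcal A}$, and we write $S_\infty$ for the copy of a BSCC $S$ in it. By [11], reachability is effectively Presburger definable on every face.

Let $c^I$ be $c$ with the counters in $I$ set to $\infty$. We write $c^1,c^2,c^{12}$ for short, and use the same notation for sets and runs. Three properties will be used throughout.

- **(M1)** If $c\to^*e$, then $c^I\to^*e^I$. Indeed, a rule enabled in $c$ is enabled in $c^I$.
- **(M2)** The runs from $c$ and $c^I$ can be coupled to take the same rules until a counter in $I$ is zero in the first run. Until then their patterns agree.
- **(M3)** Let $G$ be an event that has probability one from every configuration of the face $I$. For almost every ordinary run $w$ whose counters in $I$ are eventually positive, some suffix of $w^I$ is a run in $G$. To see this, apply (M2) at each time $k$ to the runs whose counters in $I$ are positive from time $k$ on.

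We give $\mathbb N\cup\{\infty\}$ its usual topology, in which $n\to\infty$. Then $X$ is compact and metrizable, and each face is discrete. For a BSCC $C$, let $\overline C$ be its closure and let $\partial C=\overline C\setminus C$. Thus $\partial C$ is empty iff $C$ is finite.

**Lemma 1.** *Let $C$ be a BSCC and let $e\in\overline C$ lie in the face $I$. Then $C^I$ is a BSCC, and $e\in C^I\subseteq\overline C$.*

*Proof.* Take a sequence in $C$ converging to $e$. Eventually its members $c$ satisfy $c^I=e$, so $e\in C^I$. By (M2), any path from $e$ to some $e'$ can be copied from all sufficiently late members. The copies end in configurations of $C$ that converge to $e'$, so $e'\in C^I\cap\overline C$. Conversely, every element of $C^I$ is reachable from every other by (M1). Hence $C^I$ is exactly the set reachable from $e$, and it is strongly connected. ∎

Thus $\overline C$ is closed under transitions, and $\partial C$ is a union of BSCCs taken from $C^1,C^2,C^{12}$. We call $C$ a *ray* if $\partial C$ is a single BSCC. That BSCC is compact and discrete, hence finite.

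A *reward* is a real function on transitions that depends only on the pattern of the source and the control state of the target. Examples are the constants, the indicators of patterns, and the effects $\kappa_1,\kappa_2$ of the rule taken. Note that $\kappa_i$ is defined even when counter $i$ is infinite.

Let $\Sigma_nf$ be the total reward of the first $n$ transitions. The value $\mathbb E_c[\Sigma_nf]$ depends only on the *truncation* of $c$ at $n$, in which counter values above $n$ are replaced by $n$. In particular, it is continuous in $c$. For a positive recurrent BSCC $D$, put
$$\langle f\rangle_D=\sum_{c\in D}\pi_D(c)\,\mathbb E_c[\Sigma_1f].$$
By the ergodic theorem, $\Sigma_nf/n\to\langle f\rangle_D$ almost surely in $D$. If counter $i$ is finite in $D$, then $\langle\kappa_i\rangle_D=0$, since runs return to their starting point infinitely often.

**Lemma 2.** *Let $Y\subseteq X$ be compact and closed under transitions. Suppose that $\langle f\rangle_D>0$ for every positive recurrent BSCC $D\subseteq Y$. Then there is $N\ge1$ with $\mathbb E_c[\Sigma_Nf]\ge1$ for all $c\in Y$.*

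*Proof.* Suppose not. For each $N$, choose a starting point in $Y$ that violates the inequality, and let $\nu_N$ be the average of the distributions of $w(0),\dots,w(N-1)$ from that point. A subsequence converges weakly to a distribution $\nu$ on $Y$.

The transition operator $P$ maps continuous functions to continuous functions, and $|\nu_N(Pg-g)|\le2\|g\|_\infty/N$. Hence $\nu$ is invariant. The continuous function $u(c)=\mathbb E_c[\Sigma_1f]$ satisfies $\nu_N(u)<1/N$, so $\nu(u)\le0$. But (F1) and the hypothesis give $\nu(u)>0$. ∎

**Lemma 3.** *Let $Y$ be closed under transitions, let $|f|\le B$ with $B\ge1$, and suppose that $\mathbb E_c[\Sigma_Nf]\ge1$ for all $c\in Y$. Then for all $c\in Y$,*
$$\mathcal P_c(\exists n:\Sigma_nf\le-m)\le\exp\Big(-\frac{m-(N-1)B}{(NB)^2}\Big).$$

*Proof.* Let $\theta=(NB)^{-2}$. Since $e^{-x}\le1-x+x^2$ for $|x|\le1$, we have
$$\mathbb E_c[\exp(-\theta\Sigma_Nf)]\le1-\theta+\theta^2(NB)^2=1.$$
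So $\exp(-\theta\Sigma_{kN}f)$, $k\ge0$, is a supermartingale. If $\Sigma_nf\le-m$, then $\Sigma_{kN}f\le-m+(N-1)B$ for $k=\lfloor n/N\rfloor$. Now apply the maximal inequality. ∎

A *weight vector* for a BSCC $C$ is a vector $\lambda\in\mathbb N^2$ that vanishes on the infinite counters of $C$. Then $\lambda\cdot c\ge0$ is defined for $c\in C$, and its increments are the rewards $\lambda\cdot\kappa$. We call $C$ *confined* if it has a weight vector with $\langle\lambda\cdot\kappa\rangle_D<0$ for all positive recurrent BSCCs $D\subseteq\partial C$.

**Lemma 4.**

*(a) A confined BSCC is positive recurrent.*

*(b) Let $C$ be a ray with $\partial C=D$, and let counter $i$ be finite in $C$ and infinite in $D$. If $\langle\kappa_i\rangle_D<0$, then $C$ is confined. Otherwise $C$ is not positive recurrent.*

*Proof.* (a) If $C$ is confined but not positive recurrent, then Lemma 2 applies to $\overline C$ and $-\lambda\cdot\kappa$. The expectation of $\lambda\cdot w(kN)\ge0$ then drops by at least one with each $k$, which is impossible.

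(b) The first claim is immediate. Suppose that $\langle\kappa_i\rangle_D\ge0$, and let $I$ be the face of $D$. Only finitely many $c\in C$ have a zero counter in $I$, since such configurations cannot accumulate in $D$. Let $K\subseteq C$ be a non-empty finite set containing them.

Take $h$ from (F4) for $u(e)=\mathbb E_e[\Sigma_1\kappa_i]$ on $D$, and put $V(c)=c_i+h(c^I)$. Then $V$ has bounded increments, and outside $K$ its expected increment is $\langle\kappa_i\rangle_D\ge0$. If $C$ were positive recurrent, optional stopping at the first visit to $K$ would give $V\le\max_KV$ throughout $C$. But $V$ is unbounded above on $C$. ∎

## IV. Results for two-counter pVASS

A *region* is an infinite BSCC $R$ with exactly one infinite counter. By Lemma 1, it is a ray with $\partial R=S_\infty$ for some BSCC $S$ of $\mathscr C_{\mathcal A}$. We say that $R$ lies *over* $S$.

The finite counter $i$ of $R$ is zero somewhere in $R$. Indeed, some control state occurs in $R$ with two counter values. If zero never occurred, a path from the larger value to the smaller one could be repeated forever. Our regions are therefore exactly the non-empty type II regions of $\mathcal A_1$ and $\mathcal A_2$ in [1].

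If $t_S(i)<0$, then $R$ is positive recurrent by Lemma 4. In that case the other counter has the almost sure mean effect $\tau_R=\langle\kappa_{3-i}\rangle_R$.

**Definition 1.** The pVASS $\mathcal A$ is *stable* if the following hold for every region $R$ over $S$ with finite counter $i$:

- both components of $t_S$ are non-zero;
- if $t_S(i)<0$, then $\tau_R\ne0$.

The definition in [1] also requires non-zero trends for its type IV regions. We do not need that requirement, so every pVASS that is stable in [1] is stable here.

**Theorem 1** (Theorem 2 of [1]). *Let $\mathcal A$ be a stable two-counter pVASS. There are a computable $n\in\mathbb N$, vectors $F_1,\dots,F_n$, and disjoint measurable sets of runs $E_1,\dots,E_n$ such that, from every $c\in Q\times\mathbb N^2$, almost every run lies in some $E_j$, and $F_{\mathcal A}=F_j$ for almost all runs of $E_j$.*

*Given a rational $\varepsilon>0$, one can compute rational vectors $H_1,\dots,H_n$ that approximate $F_1,\dots,F_n$ componentwise up to error $\varepsilon$. Given also $c$, one can compute rationals $P_1,\dots,P_n$ that approximate $\mathcal P_c(E_1),\dots,\mathcal P_c(E_n)$ up to error $\varepsilon$. This holds for both absolute and relative error.*

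For the rest of this section, $\mathcal A$ is stable. We first identify the sets $E_j$, then their frequencies, and finally their probabilities.

A region $R$ with infinite counter $j$ is *outward* if the sums $\Sigma_n\kappa_j$ are bounded below with positive probability, and *inward* otherwise. By strong connectivity, this does not depend on the starting point in $R$. From (M2) we obtain:

- **(E)** If $R$ is outward and $e\in R$, then there is $\delta>0$ with the following property. From every ordinary $c$ with $c^j=e$ and $c_j$ sufficiently large, counter $j$ stays positive forever with probability at least $\delta$.

**Lemma 5.** *Let $S$ be a BSCC of $\mathscr C_{\mathcal A}$.*

*(a) A region over $S$ with finite counter $i$ is positive recurrent if $t_S(i)<0$, and transient otherwise.*

*(b) There is $\lambda\in\mathbb N^2$ such that $\langle\lambda\cdot\kappa\rangle_D<0$ for every positive recurrent BSCC $D$ in the closure of an inward region over $S$.*

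*Proof.* (a) The negative case is Lemma 4. Otherwise $t_S(i)>0$ by stability. By the ergodic theorem there is $k$ such that, from each point of $S_\infty$, with positive probability $\Sigma_n\kappa_j>-k$ for all $n$ and all $j$ with $t_S(j)>0$. Start in a configuration of the region whose counter $i$ is at least $k$. By (M2), this counter avoids zero with positive probability, so the region is transient. If both components of $t_S$ are positive, the same argument shows that the region is outward.

(b) We may assume that there is an inward region over $S$. By the last observation and stability, $t_S$ has a negative component. Choose $\lambda$ with both entries positive and $\lambda\cdot t_S<0$. This handles $D=S_\infty$.

Any other $D$ is a positive recurrent inward region $R$, say with infinite counter $j$. By (a) and stability, $\tau_R\neq0$. If $\tau_R$ were positive, $R$ would be outward. Hence $\langle\lambda\cdot\kappa\rangle_R=\lambda_j\tau_R<0$. ∎

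**Lemma 6.** *There is a finite set $K$ of ordinary configurations such that almost every ordinary run in which each counter is zero infinitely often visits $K$ infinitely often.*

*Proof.* Fix $p,q\in Q$. Let $G$ be the event that both $\{p(m,0):m\in\mathbb N\}$ and $\{q(0,m):m\in\mathbb N\}$ are visited infinitely often. It suffices to find $K$ for each non-empty $G$ of this form.

*Case 1: $p(\infty,0)$ lies in no BSCC, or lies in an outward region.* In the first situation, some path leads from $p(\infty,0)$ to a configuration that cannot reach $p(\infty,0)$. For all large $m$, this path is copied from $p(m,0)$ with a fixed positive probability. By (M1), no $p(m',0)$ is visited afterwards. In the second situation we use (E).

Either way, there are $m_0$ and $\delta>0$ with $\mathcal P_{p(m,0)}(G)\le1-\delta$ for all $m\ge m_0$. By (F3), we can take $K=\{p(m,0):m<m_0\}$.

*Case 2: $p(\infty,0)$ lies in a finite BSCC.* Let $b$ be the largest value of counter 2 in that BSCC. By (M1), counter 2 never exceeds $b$ after a visit to some $p(m,0)$. Take $K=\{q(0,m):m\le b\}$.

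The symmetric arguments apply to $q(0,\infty)$. One case remains.

*Case 3: $p(\infty,0)$ and $q(0,\infty)$ lie in inward regions $R$ and $R'$.* Since $G$ is non-empty, both regions lie over the same $S$. Lemmas 5(b) and 2 give $\lambda$ and $N$ such that
$$\mathbb E_c[\Sigma_N(\lambda\cdot\kappa)]\le-1\tag{1}$$
for all $c\in\overline R\cup\overline{R'}$. Put $K=Q\times\{0,\dots,N-1\}^2$.

By (M1), the set $Z$ of ordinary $c$ with $c^1\in R$ and $c^2\in R'$ is closed under transitions, and every run of $G$ enters it. Each $c\in Z\setminus K$ has the same truncation at $N$ as $c^1$ or $c^2$, so it satisfies (1). Consequently, from any $c\in Z$, the expected number of $N$-step blocks before $K$ is reached is at most $\lambda\cdot c$. Almost every run that enters $Z$ therefore visits $K$ infinitely often. ∎

**Definition 2.** A *limit class* is a recurrent BSCC $C\subseteq X$ in which each finite counter is zero somewhere. Let $I$ be its face. An ordinary run $w$ *ends in* $C$ if its counters in $I$ are eventually positive and $w^I$ visits every element of $C$ infinitely often. The set of these runs is $\mathit{End}(C)$.

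If $w$ ends in $C$, then $I$ is exactly the set of counters that are zero only finitely often in $w$. By (M1), $w^I$ visits at most one BSCC. So the sets $\mathit{End}(C)$ are pairwise disjoint.

**Lemma 7.** *There are finitely many limit classes, and almost every ordinary run ends in one of them.*

*Proof.* In a given face, consider the runs in which every finite counter is zero infinitely often. There is a finite set that almost all of them visit infinitely often. For two finite counters this is Lemma 6. For one finite counter, take the configurations where it is zero. For none, take the whole face.

Every limit class of the face meets this set, so there are finitely many. By (F2), almost all the runs under consideration visit every element of some limit class infinitely often. Now apply (M3) to the ordinary runs, with $I$ the set of counters that are zero only finitely often. ∎

The *carrier* $D_C$ of a limit class $C$ is $\partial C$ if $C$ is a ray that is not positive recurrent, and is $C$ otherwise.

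**Lemma 8.** *The carrier $D_C$ is positive recurrent. Moreover, $C$ has a weight vector $\lambda$ such that $\langle\lambda\cdot\kappa\rangle_{D_C}=0$ and $\langle\lambda\cdot\kappa\rangle_D<0$ for all other positive recurrent BSCCs $D\subseteq\overline C$.*

*Proof.* If $C$ is a ray that is not positive recurrent, take $\lambda=0$. In all other cases it suffices, by Lemma 4(a), to show that $C$ is confined. This is trivial for finite $C$, and follows from Lemma 4(b) for positive recurrent rays.

So let $\partial C$ contain at least two BSCCs. Then $C$ is ordinary and both counters are unbounded on it, so $C^1$ and $C^2$ are infinite. At least one of them is a BSCC in $\partial C$. Those that are such BSCCs are regions over the same $S$, and $\partial C$ is the union of their closures.

If one of these regions were outward, then by (E) some counter would avoid zero with positive probability from some configuration of $C$. This cannot happen in a limit class. Hence they are inward, and Lemma 5(b) shows that $C$ is confined. ∎

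A *certificate* for a reward $f$ on a limit class $C$ consists of a weight vector $\lambda$ for $C$ and a number $N\ge1$ such that
$$\mathbb E_c[\Sigma_N(f-\lambda\cdot\kappa)]\ge1\qquad\text{for all }c\in C.\tag{2}$$
For rational $f$, and $C$ given by one of its elements, condition (2) is decidable. Its left side is a computable rational that depends only on the truncation of $c$ at $N$, and Presburger arithmetic tells us which truncations occur in $C$. So a certificate, if one exists, is found by enumeration.

**Lemma 9.** *Let $C$ be a limit class, $c\in C$, and $f$ a rational reward.*

*(a) If $\langle f\rangle_{D_C}>0$, then $f$ has a certificate on $C$.*

*(b) From a certificate for $f$ and a rational $\delta>0$, one can compute $m$ with $\mathcal P_c(\exists n:\Sigma_nf\le-m)\le\delta$.*

*(c) Almost every run from $c$ satisfies $\Sigma_nf/n\to\langle f\rangle_{D_C}$.*

*(d) The number $\langle f\rangle_{D_C}$ can be approximated up to any absolute error.*

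*Proof.* (a) Let $\lambda$ be a large multiple of the vector from Lemma 8. Then $\langle f-\lambda\cdot\kappa\rangle_D>0$ for each of the at most four positive recurrent BSCCs $D\subseteq\overline C$. Apply Lemma 2 to $\overline C$.

(b) Since counters are non-negative, $\Sigma_nf\ge\Sigma_n(f-\lambda\cdot\kappa)-\lambda\cdot c$. Apply Lemma 3 to $f-\lambda\cdot\kappa$.

(c) Let $r<\langle f\rangle_{D_C}<r'$ with $r,r'$ rational. By (a) and (b), the sums of $f-r$ and of $r'-f$ are almost surely bounded below. So all limit points of $\Sigma_nf/n$ lie in $[r,r']$.

(d) Search for rationals $r<r'\le r+\varepsilon$ together with certificates for $f-r$ and $r'-f$. The search terminates by (a), and $r\le\langle f\rangle_{D_C}\le r'$ by (b) and (c). ∎

Let $F_C$ assign to each pattern its probability under $\pi_{D_C}$. By Lemma 9(c) and (M3), we have $F_{\mathcal A}=F_C$ for almost all runs of $\mathit{End}(C)$.

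**Lemma 10.** *Given a limit class $C$ and a rational $\delta\in(0,1)$, one can compute a Presburger set $U_C(\delta)$ of ordinary configurations such that*

- *almost every run of $\mathit{End}(C)$ visits $U_C(\delta)$;*
- *$\mathcal P_e(\mathit{End}(C))\ge1-\delta$ for all $e\in U_C(\delta)$.*

*Proof.* Fix $o\in C$ and let $I$ be its face. If $I=\emptyset$, take $\{o\}$. Otherwise $C$ is finite or a region, so it is positive recurrent by Lemma 5(a), and $D_C=C$.

For each $i\in I$ we can determine the sign of $\tau=\langle\kappa_i\rangle_C$. If $C$ is finite, we compute $\tau$ exactly. If $C$ is a region, then $\tau\ne0$ by stability, and we use Lemma 9(d). There are three cases. In each of them, (M3) transfers almost sure properties of runs in $C$ to $\mathit{End}(C)$.

(i) *$\tau>0$.* By Lemma 9, compute $m_i$ with $\mathcal P_o(\exists n:\Sigma_n\kappa_i\le-m_i)\le\delta/2$. Along almost every run of $\mathit{End}(C)$, counter $i$ tends to infinity.

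(ii) *$C$ is finite and all its cycles have zero effect on counter $i$.* The effect of a path from $o$ to $e\in C$ is then a computable number $\varphi(e)$ that depends only on $e$. Put $m_i=1-\min\varphi$, so that $\Sigma_n\kappa_i>-m_i$ on every path from $o$. Along a run $w\in\mathit{End}(C)$, counter $i$ eventually equals $a+\varphi(w(n)^I)$ for a constant $a$. It stays positive while $w^I$ visits all of $C$, so $a\ge m_i$.

(iii) *Neither of the above holds.* Then either $\tau<0$, or $\tau=0$ and some closed path through $o$ has non-zero effect on counter $i$. The effects between successive visits to $o$ satisfy the hypotheses of (F5). So $\Sigma_n\kappa_i$ is almost surely unbounded below, and $\mathit{End}(C)$ has probability zero.

If (iii) occurs for some $i$, take $U_C(\delta)=\emptyset$. Otherwise take
$$U_C(\delta)=\{e\text{ ordinary}: e^I=o\text{ and }e_i\ge m_i\text{ for all }i\in I\}.$$
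Almost every $w\in\mathit{End}(C)$ is in this set at all sufficiently late visits of $w^I$ to $o$. From $e\in U_C(\delta)$, the counters in $I$ stay positive with probability at least $1-\delta$, by (M2). Almost all such runs end in $C$, because $C$ is recurrent. ∎

In particular, for ordinary $c$,
$$\mathcal P_c(\mathit{End}(C))>0\iff c\text{ can reach }U_C(1/2).\tag{3}$$

*Proof of Theorem 1.* Let $C_1,\dots,C_n$ be the limit classes, and put $E_j=\mathit{End}(C_j)$ and $F_j=F_{C_j}$. Only the computations remain.

*The classes.* Every non-ordinary limit class contains some $p(\infty,0)$, $p(0,\infty)$ or $p(\infty,\infty)$. For each of these configurations we decide whether it lies in a BSCC and whether that BSCC is finite. Finite BSCCs are recurrent, and Lemma 5(a) settles the infinite ones. This lists the non-ordinary limit classes.

By Lemma 7 and (3), an ordinary $c$ lies in a limit class iff it lies in a BSCC and cannot reach $U_C(1/2)$ for any non-ordinary limit class $C$. This condition is Presburger definable, and the set it defines is a finite union of BSCCs. We pick an element, remove its BSCC, and repeat until the set is empty. This yields $n$ and $C_1,\dots,C_n$.

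*The frequencies.* Apply Lemma 9(d) to the indicators of the patterns.

*The probabilities.* We may assume $\varepsilon<1$. Put $\delta=\varepsilon/2$, and for $\ell=0,1,\dots$ compute the rationals
$$P_j^\ell=(1-\delta)\cdot\mathcal P_c\big(U_{C_j}(\delta)\text{ is visited within }\ell\text{ steps}\big).$$
Lemma 10 gives $P_j^\ell\le\mathcal P_c(E_j)$ and $\lim_\ell\sum_jP_j^\ell\ge1-\delta$. Stop when $\sum_jP_j^\ell\ge1-\varepsilon$. Since the numbers $\mathcal P_c(E_j)$ sum to one, each $P_j^\ell$ then has absolute error at most $\varepsilon$.

*Relative error.* Absolute approximations of a positive number eventually give a positive lower bound, and hence relative approximations. So it suffices to decide which numbers are zero. For $\mathcal P_c(E_j)$ we use (3). An entry of $F_C$ is positive iff its pattern occurs in $D_C$. This is decidable, because $\partial C$ is effectively Presburger definable and Lemma 4 decides whether a ray is positive recurrent. ∎

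## V. Some notes on one-counter pVASS

**Theorem 2** (Theorem 1 of [1]). *Let $\mathcal A$ be any one-counter pVASS, and let $\mathscr C_{\mathcal A}$ have $b$ BSCCs. Then the conclusions of Theorem 1 hold with $n\le|Q|+b$. The number $n$ is computable in time polynomial in the size of $\mathcal A$. The $H_j$ are computable in time polynomial in the sizes of $\mathcal A$ and $\varepsilon$. For an initial configuration $p(k)$, the $P_j$ are computable in time polynomial in these sizes and in $k$.*

Let $[q{\downarrow}r]$ be the probability that, starting in $q(1)$, the first configuration with zero counter is $r(0)$. Call a positive number *large* if it is at least $2^{-s}$, with $s$ bounded by a fixed polynomial in the size of $\mathcal A$. We use three published results.

- **(O1)** The numbers $[q{\downarrow}r]$ can be approximated up to absolute error $\varepsilon$ in time polynomial in the size of $\mathcal A$ and $\log(1/\varepsilon)$ [16]. The proof in [1] also relies on this.
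- **(O2)** In a one-counter system with $s$ states and zero tests, if $q(l)$ is reachable from $p(k)$, then it is reachable in at most $14s^2+s\max(k,l)$ steps [5].
- **(O3)** In a finite chain with $s$ vertices, the invariant distributions of the BSCCs and the probabilities of reaching them are quotients of polynomials in the transition probabilities. These polynomials have non-negative coefficients and degree at most $s$ [8, Chapter 6, §3].

Polynomial bounds as in (O2) also hold for targets $\{r(x):x\ge m\}$ with $m\le|Q|$, by adding states that subtract $m$ and then empty the counter. They hold for paths that avoid zero as well, by deleting the original moves at zero. Such reachability questions are therefore decidable in polynomial time, and the associated probabilities are zero or large. By (O3), a relative error $\eta\le1/(4s)$ in the transition probabilities causes a relative error $O(s\eta)$ in the results.

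*Proof of Theorem 2.* We work in $Q\times(\mathbb N\cup\{\infty\})$. Section III and Lemmas 7–9 apply without stability, because no face has two finite counters and every infinite BSCC is a ray. The limit classes are the $b$ sets $S_\infty$ and the recurrent BSCCs that contain some $q(0)$. Hence $n\le|Q|+b$.

Following [1], we compress the excursions above zero into a finite chain $\mathcal G$. Its vertices are all $q(0)$ and $q(1)$, and a sink for each BSCC $S$ of $\mathscr C_{\mathcal A}$. A vertex $q(0)$ keeps its transitions. A vertex $q(1)$ moves to $r(0)$ with probability $[q{\downarrow}r]$. It moves to the sink $S$ with the probability $[q{\uparrow}S]$ that the run enters $S$ and never has zero counter.

*The transitions of $\mathcal G$.* If all rules of the other BSCCs are made decrementing, then $[q{\uparrow}S]$ equals $1-\sum_r[q{\downarrow}r]$ in the modified system. So (O1) approximates it. We claim that it is zero or large, and that we can tell which in polynomial time. The cases are those of Lemma 10.

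(i) Let $t_S>0$. Take $h$ from (F4) for the expected effect $\kappa$ on $S_\infty$, and let $r\in S$ maximize $h$. Give a transition from $q$ to $q'$ the reward $g=(\kappa+h(q')-h(q))/t_S$. It has expectation one in each step, and $|g|\le B$ for some $B\ge1$ of polynomial bit size. Starting in $r$, the inequality $\Sigma_n\kappa\le-1$ forces $\Sigma_ng\le-1$. By Lemma 3 with $N=1$, every $r(x)$ with $x\ge1$ avoids zero with probability at least $1-\exp(-1/B^2)$, which is large. Almost every run counted by $[q{\uparrow}S]$ visits $r$, so (O2) proves the claim.

(ii) If all cycles of $S$ have zero effect, fix $r\in S$ and take the threshold $m\le|Q|$ from Lemma 10(ii). Then $[q{\uparrow}S]$ is the probability of reaching $\{r(x):x\ge m\}$ while avoiding zero, and (O2) applies.

(iii) Otherwise $[q{\uparrow}S]=0$.

Thus we obtain the graph of $\mathcal G$, and relative approximations of its transition probabilities, in polynomial time.

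*The classes and their probabilities.* A configuration $q(0)$ is recurrent in $\mathcal G$ iff it is recurrent in $\mathcal M_{\mathcal A}$. So the BSCCs of $\mathcal G$ correspond to the limit classes, and the probability of ending in a class is that of reaching its BSCC. We apply (O3). For $k\geq2$, we first add $k-1$ fresh states that raise the counter from $1$ to $k$.

*The frequencies.* A finite BSCC contains each control state at most once, since otherwise the counter could be pumped. So we can recognize finite classes, and compute $F_C$ exactly whenever $D_C$ is finite. It remains to treat a ray $C$ with $\partial C=S_\infty$ and $t_S<0$.

Let $z=\sum_qF_C(q(0))$, $\sigma(q)=F_C(q(0))/z$ and $y(q)=F_C(q(*))/z$. The vector $\sigma$ gives the long-run proportions among visits to zero. It is therefore the invariant distribution of the corresponding BSCC of $\mathcal G$, conditioned on zero counter, and (O3) approximates it.

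Fix $s\in S$ and put $a=-\mu_S(s)/t_S$. By (F4), choose $h$ so that $g=a\kappa+h(q')-h(q)$ has one-step expectation $-1$ at the pattern $s(*)$ and $0$ at every other $q(*)$ with $q\in S$. The sums of $g$ vanish on closed paths in $C$, so $\langle g\rangle_C=0$. This says
$$y(s)=\sum_q\sigma(q)\,\mathbb E_{q(0)}[\Sigma_1g].$$
The coefficients are rationals computable in polynomial time, so we obtain absolute approximations of $y(s)$.

Finally, $y(s)$ is large, because (O2) gives a short path to the pattern $s(*)$ from some $q(0)$ with $\sigma(q)\ge1/|Q|$. We thus have relative approximations of $(\sigma,y)$, and normalizing this vector gives $F_C$. ∎

## References

[1] T. Brázdil, S. Kiefer, A. Kučera, P. Novotný. Long-run average behaviour of probabilistic vector addition systems. *LICS 2015*, 44–55. arXiv:1505.02655.

[2] P. A. Abdulla, N. Ben Henda, R. Mayr. Decisive Markov chains. *Logical Methods in Computer Science* 3(4), 2007.

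[3] M. Benaïm. Stochastic persistence. arXiv:1806.08450.

[4] T. Brázdil, S. Kiefer, A. Kučera. Efficient analysis of probabilistic programs with an unbounded counter. *J. ACM* 61(6), 2014.

[5] D. Chistikov, W. Czerwiński, P. Hofman, M. Pilipczuk, M. Wehar. Shortest paths in one-counter systems. *Logical Methods in Computer Science* 15(1), 2019.

[6] G. Fayolle, V. A. Malyshev, M. V. Menshikov. *Topics in the Constructive Theory of Countable Markov Chains.* Cambridge University Press, 1995.

[7] W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Section XII.2. Wiley, 1971.

[8] M. I. Freidlin, A. D. Wentzell. *Random Perturbations of Dynamical Systems.* Springer, 1984.

[9] D. Gamarnik. Computing stationary probability distributions and large deviation rates for constrained random walks. The undecidability results. arXiv:math/0204268.

[10] R. M. Karp, R. E. Miller. Parallel program schemata. *J. Comput. Syst. Sci.* 3(2), 1969.

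[11] J. Leroux, G. Sutre. On flatness for 2-dimensional vector addition systems with states. *CONCUR 2004*, LNCS 3170.

[12] J. R. Norris. *Markov Chains.* Cambridge University Press, 1997.

[13] T. Ozawa. Stability of multidimensional skip-free Markov modulated reflecting random walks: Revisit to Malyshev and Menshikov's results and application to queueing networks. arXiv:1208.3043.

[14] T. Ozawa. Stability condition of a two-dimensional QBD process and its application to estimation of efficiency for two-queue models. arXiv:1808.06319.

[15] S. J. Schreiber, M. Benaïm, K. A. S. Atchadé. Persistence in fluctuating environments. *J. Math. Biol.* 62, 2011.

[16] A. Stewart, K. Etessami, M. Yannakakis. Upper bounds for Newton's method on monotone polynomial systems, and P-time model checking of probabilistic one-counter automata. *J. ACM* 62(4), 2015.

[17] R. Sturman, J. Stark. Semi-uniform ergodic theorems and applications to forced systems. *Nonlinearity* 13, 2000.

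[18] D. Williams. *Probability with Martingales.* Cambridge University Press, 1991.
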